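\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{An Explicit Upper Bound for Bourgain's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a self-similar set in $\R^3$, the product of a planar carpet and a Cantor set, whose harmonic measure vanishes on every set of Hausdorff dimension at most $2.0001$. Hence Bourgain's constant satisfies $b_n<0.9999$ for all $n\geq3$. Wolff proved that $b_n<1$, without a numerical value, and our result settles the Explicit Upper Bound Challenge of Albert, Badger, and Genschaw. The proof uses the maximum principle and one numerical inequality that can be checked on a calculator.
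\end{abstract}

\maketitle

{\bf Keywords:} harmonic measure, Hausdorff dimension, Bourgain's constant, Green function with pole at infinity.

\medskip

{\bf MSC2020:} 31B15 (primary), 28A78, 28A80, 31B25.

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

The dimension of a measure is the least Hausdorff dimension of a Borel set that carries it. Let $d_n$ be the supremum of the dimensions of the harmonic measures of domains in $\R^n$. The number $b_n:=n-d_n$ is called Bourgain's constant. Smooth domains show that $b_n\leq1$.

In the plane, the theorems of Makarov \cite{Ma} and of Jones and Wolff \cite{JW} give $b_2=1$. For $n\geq3$, Bourgain \cite{Bo} proved that $b_n>0$, and Wolff \cite{Wo} built snowflake domains which show that $b_n<1$ (see also \cite{LVV}). The value of $b_n$ is unknown for every $n\geq3$.

Bourgain's half of the problem is now quantitative. Badger and Genschaw \cite{BG} obtained $b_3\geq10^{-15}$, and Albert, Badger, and Genschaw \cite{ABG} obtained $b_3>10^{-5}$. Very recently, Colbrook and Sadeghi \cite{CS} and, independently, Badger and Jain \cite{BJ} showed that $b_n>1-e^{-2}$ for all $n$, which rules out the value $1/(n-1)$ suggested in \cite{Bi}. In dimension three, the bound of \cite{CS} is $d_3<102/49$.

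Wolff's half has remained qualitative. His construction depends on parameters that are taken small enough, and we are not aware of any proof that $d_n$ exceeds $n-1$ by a stated amount. The only figure quoted in \cite{ABG,BJ} comes from a simulation, which gave $2.007\pm0.002$ for a cubical Koch surface \cite{GLFS}. Accordingly, the Explicit Upper Bound Challenge \cite[Challenge 2]{ABG} asks for a proof that $b_3\leq w<1$ with an explicit number $w$. We give such a proof.

\subsection{Description of the set}

We write the points of $\R^3$ as $X=(x,z)\in\R^2\times\R$, and we identify $\R^2$ with $\{z=0\}$. Throughout the article,
\begin{equation}\label{param}
r:=10^{-10},\qquad N:=10^{32},\qquad h:=\tfrac1{20}.
\end{equation}
The \emph{holes} are the open discs of radius $r$ centered on $(4r,4r)+8r\Z^2$, and the \emph{plate} $P\subset\R^2$ is the complement of their union.

Cut $Q:=[-\frac12,\frac12]^2$ into $N^2$ closed squares of side $1/N$. We \emph{keep} those whose distance to $P$ is at most $10/N$, and we call $\mathcal C$ the set of their centers. Let $K$ be the attractor of the similarities
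\begin{equation}\label{defS}
S_{c,\pm}(x,z):=\Big(c+\frac xN,\ \pm\frac{h+z}N\Big),\qquad c\in\mathcal C.
\end{equation}
So at each generation, a square is replaced by two parallel perforated squares. The set $K$ is the product of a carpet with almost round holes and of the Cantor set $\{\sum_{k\geq1}\pm hN^{-k}\}$. Its complement is connected, because every point outside $K$ lies on a vertical or horizontal line that misses $K$.

\subsection{Main results}

\begin{Th}\label{main}
Let $\Omega$ be either $\R^3\setminus K$ or $B(0,2)\setminus K$, and let $\omega$ be the harmonic measure of $\Omega$, with any pole. Then $\omega(K)>0$, and $\omega(E)=0$ for every Borel set $E\subset K$ such that $\dim_HE\leq2.0001$. The same holds as long as $\dim_HE<2.000102$.
\end{Th}

\begin{Cor}\label{cor}
For every $n\geq3$, we have $d_n>n-1+10^{-4}$, that is, $b_n<0.9999$.
\end{Cor}

\begin{proof}[Proof of the corollary]
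Theorem \ref{main} gives $d_3\geq2.000102$. Taking cylinders gives $d_{n+1}\geq d_n+1$, see \cite[Section 1.1]{ABG}.
\end{proof}

\begin{Rem}
Together with \cite{CS}, the corollary yields $2.0001<d_3<2.0817$. Challenge 2 in \cite{ABG} also asks to confirm, if possible, the bound $b_3\leq0.995$ suggested by the simulation. We do not reach that value.
\end{Rem}

The general strategy is due to Wolff: one looks for a modification of a flat boundary that increases the entropy of harmonic measure, and one repeats it at well separated scales. Our modification differs from his bumps. Suppose that a thin plate receives a flux of density $1$ from above and none from below. Once it is perforated, its two faces receive densities $1+s$ and $s$. The flux concentrates near the rims, but it also spreads thinly over the lower face, and for round holes the second effect is the stronger one. Doubling the plate then restores a face with almost no flux, so the step can be repeated.

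Two features keep the constants explicit. First, the field of a circular aperture is known in closed form. Second, we estimate a moment of order $p>1$ instead of the entropy, as is customary in multifractal analysis. For that purpose, upper barriers for the Green function suffice, and we never need a boundary Harnack inequality.

\subsection{Plan of the article}

Section \ref{Sprelim} gathers the tools from potential theory. In Section \ref{Sinfty}, we build the Green functions with pole at infinity of the plate and of a periodic version of $K$, and we compare them. Theorem \ref{main} is proved in Section \ref{Sproof}. The numerical estimates for the plate are in Appendix \ref{App}.

\section{Notation and potential theory}\label{Sprelim}

\subsection{Notation and classical facts}

In addition to \eqref{param}, we set
\[
\Gamma:=\sqrt{rN}=10^{11},\qquad \eps:=\frac h{N-1},\qquad q:=\frac1{250},\qquad p:=1+q.
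\]
We write $z_\pm:=\max\{\pm z,0\}$, $\wt f(x,z):=f(x,-z)$, and
\[
Z(x,L):=\{(y,z):\ |y-x|<L,\ |z|<L\}.
\]

We refer to \cite{AG} for classical potential theory. A non-negative continuous function that is harmonic where it is positive is subharmonic. We shall also use the following maximum principle.

\begin{itemize}
\item[(MP)] Let $F\subset\R^3$ be closed, non-polar, and invariant under a rank two lattice of horizontal translations. If $g$ is subharmonic and bounded above in $\R^3\setminus F$, and $\limsup g\leq0$ on $\partial F$, then $g\leq0$.
\end{itemize}

It holds because Brownian motion on the product of a torus and a line is recurrent, so it hits $F$ almost surely.

By self-similarity, $\dim_HK\geq\log(\#\mathcal C)/\log N>1$, so $K$ is not polar. Every small ball centered on $K$ contains a similar copy of $K$ of comparable size. By Wiener's criterion, all the points of $K$ are therefore regular for the Dirichlet problem.

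\subsection{The circular aperture}

Let $f\geq0$ be bounded and continuous on $\R^2$, and let $v$ be its Poisson extension to both half-spaces. The formula for the Poisson kernel shows that, for $x$ outside the support of $f$,
\begin{equation}\label{poisson}
v(x,z)\leq|z|\,\partial_zv(x,0^+)\quad\text{and}\quad \partial_zv(x,0^+)=\frac1{2\pi}\int\frac{f(y)\,dy}{|x-y|^3}.
\end{equation}

The oblate spheroidal coordinates $\xi\geq0$ and $\eta\in[0,1]$ are defined by $|z|=\xi\eta$ and $|x|^2=(1+\xi^2)(1-\eta^2)$. Since $\xi^2-\eta^2=|X|^2-1$ and $\min\{\xi,\eta\}^2\leq|z|$, we have
\begin{equation}\label{xieta}
|X|^2-1\leq\xi^2\leq(|X|^2-1)_++|z|,\qquad \eta^2\leq(1-|X|^2)_++|z|.
\end{equation}
We need two classical solutions (see for instance \cite[Section 3.13]{Ja} for the aperture). The function $\arctan\xi$ vanishes on the closed unit disc $\mathbb D\subset\R^2$ and is harmonic elsewhere. The function
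\[
v_1:=\frac\eta\pi\,(1-\xi\arccot\xi)
\]
is the Poisson extension of $\frac1\pi(1-|x|^2)_+^{1/2}$. It satisfies $\partial_zv_1(x,0^+)=-\frac12$ for $|x|<1$. For $|x|>1$, we have $\xi^2=|x|^2-1$ on the plane, and
\begin{equation}\label{defsigma}
s_1(x):=\partial_zv_1(x,0^+)=\sigma(\xi):=\frac1\pi\Big(\frac1\xi-\arccot\xi\Big)=\frac1\pi\int_\xi^\infty\frac{dt}{t^2(1+t^2)}.
\end{equation}
The last expression gives
\begin{equation}\label{bdsigma}
\frac1{3\pi|x|^3}\leq s_1(x)\leq\min\Big\{\frac1{3\pi\xi^3},\frac1{\pi\xi}\Big\}.
\end{equation}

\subsection{Localization}

The next lemma allows us to use a global barrier inside a cylinder. Correcting a barrier by a quadratic harmonic polynomial is a standard device for domains whose boundary lies in a hyperplane.

\begin{Lemma}\label{loc}
Let $F\subset\{|z|\leq t\}$ be closed, and let $\Psi$ be harmonic in $\R^3\setminus F$, with $\Psi\geq(|z|-t)_+$. Let $Z=Z(x,L)$ with $L\geq4t$, and let $\mu\geq0$. Assume that $g\leq\mu$ is subharmonic in $Z\setminus F$, and that $\limsup g\leq0$ on $Z\cap\partial F$. Then
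\[
g(x,z)\leq\mu\Big(\frac{4\Psi(x,z)}L+\frac{2t^2}{L^2}\Big)\qquad\text{for }(x,z)\in Z\setminus F.
\]
\end{Lemma}

\begin{proof}
The function $\psi(y,z):=L^{-2}(|y-x|^2-2z^2+2t^2)+4L^{-1}\Psi(y,z)$ is harmonic in $Z\setminus F$. There, $2(z^2-t^2)\leq\frac52L(|z|-t)_+$, so
\[
\psi(y,z)\geq\frac{|y-x|^2}{L^2}+\frac3{2L}(|z|-t)_+ .
\]
The right-hand side is non-negative, and it is at least $1$ on $\partial Z$. Hence $g\leq\mu\psi$.
\end{proof}

\section{Two Green functions with pole at infinity}\label{Sinfty}

\subsection{The perforated plate}

We first normalize the holes to have radius $1$. Set
\[
P_1:=\{x:\ \dist(x,8\Z^2)\geq1\},\qquad O:=[-4,4]^2\setminus\mathbb D,\qquad \lambda:=\tfrac{200}{199},
\]
and $T(x):=\sum_{k\in8\Z^2\setminus\{0\}}s_1(x-k)$. Lemma \ref{lattice} in the appendix shows that
\begin{equation}\label{bdT}
T(x)\leq\tfrac1{400}\ \text{ for }|x|\leq2.7,\qquad s_1+T\geq0.003\ \text{ on }O.
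\end{equation}
We also write $\bar s(\xi):=\lambda(\sigma(\xi)+\frac1{400})$, and we note that $\bar s(\frac52)<0.00875$.

\begin{Lemma}\label{plate}
There exists a continuous $8\Z^2$-periodic function $U_1$ that vanishes on $P_1$, is harmonic elsewhere, and satisfies $z_+\leq U_1\leq z_++0.32$. There is a function $s$ on the interior of $P_1$ such that the following holds, with $d(x):=\dist(x,8\Z^2)-1$.
\begin{enumerate}
\item[(i)] $U_1(x,z)\leq z_++s(x)|z|$.
\item[(ii)] $0.003\leq s\leq\bar s(\min\{\xi,\frac52\})$ on $O$, and $\int_Os\leq\frac\pi2$.
\item[(iii)] $s(x)\leq\big(1+\frac{|x-x'|}{d(x)}\big)^3s(x')$ and $s(x)\leq\frac14d(x)^{-1/2}+\frac1{100}$.
\item[(iv)] $U_1(x,z)\leq0.56\sqrt\rho$ if $\dist(x,P_1)\leq\rho$, $|z|\leq\rho$, and $\rho\leq10^{-6}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V(x,z):=\sum_{k\in8\Z^2}v_1(x-k,z)$. It is the Poisson extension of a periodic function with values in $[0,\frac1\pi]$ that vanishes on $P_1$. For $\theta>0$, the jump of $\partial_z(z_++\theta V)$ across the unit disc is $1+\theta(2T-1)$. By \eqref{bdT}, the function $z_++V$ is subharmonic in $\R^3\setminus P_1$, while $z_++\lambda V$ is superharmonic there.

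Let $U_1$ be the least harmonic majorant of $z_+$ in $\R^3\setminus P_1$, and let $v:=U_1-z_+$. Then $U_1$ is periodic and $0\leq v\leq\lambda V\leq0.32$. Moreover, $v\geq V$ by (MP). The function $v$ is even in $z$, because $U_1-z/2$ is the least harmonic majorant of $|z|/2$. So $v$ is the Poisson extension of its trace. We set $s:=\partial_zv(\cdot,0^+)$. Then (i) and the first part of (iii) follow from \eqref{poisson}, and
\[
s_1+T\leq s\leq\lambda(s_1+T)\quad\text{on }O.
\]

With \eqref{bdT}, this gives the lower bound in (ii), and the upper bound when $\xi\leq\frac52$. By \eqref{poisson}, $s$ is a periodic subharmonic function of $x$. So its maximum on $O\cap\{\xi\geq\frac52\}$ is attained on the circle $\xi=\frac52$, which gives the rest of the upper bound. The second part of (iii) follows from \eqref{bdsigma} and $\xi^2\geq2d(x)$.

The mean of $U_1(\cdot,z)$ over a period is $z_+$ plus a constant, so the positive measure $\Delta U_1$ has mass $64$ per period. Its density on $O$ is $1+2s$, and $|O|=64-\pi$. Hence $\int_Os\leq\frac\pi2$.

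For (iv), take $x\in[-4,4]^2$. If $|x|\geq2.7$, use (i) and (ii). Otherwise, \eqref{poisson} and \eqref{xieta} give
\[
U_1\leq|z|+\lambda\big(v_1+|z|T\big)\leq\rho+\lambda\Big(\frac{\sqrt{3\rho}}\pi+\frac\rho{400}\Big)\leq0.56\sqrt\rho.\qedhere
\]
\end{proof}

The gain in dimension comes from the following inequality, which is proved in the appendix.

\begin{Prop}\label{gain}
We have
\[
\Big(\frac1{64}\int_O\big[(1+s)^p+s^p\big]\,dx\Big)^{1/p}\leq\kappa:=1-3.2\cdot10^{-5}.
\]
\end{Prop}

For the plate $P$, we use $U(x,z):=rU_1\big(\frac{x-(4r,4r)}r,\frac zr\big)$. By (iv),
\begin{equation}\label{rim}
NU(x,z)\leq0.56\,\Gamma\sqrt R\quad\text{if }\dist(x,P)\leq\tfrac RN,\ |z|\leq\tfrac RN,\ R\leq10^{16}.
\end{equation}

\subsection{Opaque sheets}

\begin{Def}
A closed set $F\subset\{|z|\leq\eps\}$ is \emph{opaque} if there is a harmonic function $W$ in $\R^3\setminus F$ such that $(z-\eps)_+\leq W\leq z_++r/3$. The \emph{double} of $F$ is $F^\sharp:=\{(x,\pm(h+z)):\ (x,z)\in F\}$.
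\end{Def}

\begin{Lemma}\label{double}
Let $F$ be opaque and $L\geq1$. Let $u$ be continuous and subharmonic in $Z=Z(x,L)$, with $u=0$ on $F^\sharp\cap Z$. Assume that $u\leq A_+z_++A_-z_-+\mu$ in $Z$, where $A_\pm,\mu\geq0$. Set
\begin{equation}\label{newdata}
\mu':=\mu+\frac{A_++A_-}{19},\qquad a_\pm:=A_\pm+\frac{4\mu'}L,\qquad \nu:=\frac{\mu'}{190L^2}.
\end{equation}
Then, for $|z|<L$,
\[
u(x,z)\leq a_+(z-h)_++a_-(z+h)_-+\frac r3(a_++a_-)+\nu.
\]
In particular, if $L=10$ and $A_\pm=0$, then
\begin{equation}\label{absorb}
u(x,0)\leq\mu/18000.
\end{equation}
\end{Lemma}

\begin{proof}
Let $t:=h+\eps\leq0.051$. The functions $W_\pm(y,z):=W(y,\pm z-h)$ are harmonic outside $F^\sharp$, and $W_\pm\geq(\pm z-t)_+$. So $g:=u-A_+W_+-A_-W_-$ is at most $\mu'$. Apply Lemma \ref{loc} to $g$ with $\Psi=W_++W_-$, and use $2t^2\leq\frac1{190}$ and the upper bound on $W$.
\end{proof}

We now show that the periodic set $\Sigma:=K+\Z^2$ is opaque, and that its Green function is hardly larger than that of $P$.

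\begin{Prop}\label{opaque}
There is a harmonic function $W$ in $\R^3\setminus\Sigma$ such that
\[
(z-\eps)_+\leq W\leq U+\mu_0\leq z_++\frac r3,\qquad\text{where }\mu_0:=10^{-4}\,\Gamma/N.
\]
\end{Prop}

\begin{proof}
The last inequality holds because $U\leq z_++0.32\,r$. Let $K_0:=Q\times[-\eps,\eps]$ and $K_{k+1}:=\bigcup S_{c,\pm}(K_k)$. These finite unions of boxes decrease to $K$, since $(h+\eps)/N=\eps$.

Set $\Sigma_k:=K_k+\Z^2$. Let $W_k$ be the sum of $(z-1)_+$ and of the Green potential, in $\R^3\setminus\Sigma_k$, of the area measure on $\{z=1\}$. Thus $W_k$ is continuous and periodic, vanishes on $\Sigma_k$, is harmonic elsewhere, and $W_k-z_+$ is bounded. By (MP), $W_0=(z-\eps)_+$ and $W_k\leq W_{k+1}$.

The set $\Sigma_0$ is opaque. Assume that $\Sigma_k$ is opaque, and let $\mu:=\sup_PW_{k+1}$. Since $W_{k+1}$ is subharmonic, (MP) gives $W_{k+1}\leq U+\mu$.

Take $x\in P$. Modulo $\Z^2$, all the squares that meet the disc of center $x$ and radius $10/N$ are kept. So in $Z(x,10/N)$, the set $\Sigma_{k+1}$ coincides with a horizontal translate of $N^{-1}\Sigma_k^\sharp$. By \eqref{absorb} and \eqref{rim},
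\[
W_{k+1}(x,0)\leq\frac1{18000}\Big(\mu+0.56\sqrt{10}\,\frac\Gamma N\Big).
\]
Taking the supremum over $x$ gives $\mu\leq\mu_0$. So $W_{k+1}\leq U+\mu_0$, and $\Sigma_{k+1}$ is opaque. By induction and Harnack's convergence theorem, $W:=\lim W_k$ has the required properties.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{Sproof}

Let $\B:=\{|x|<1,\ |z|<\frac1{10}\}$. This cylinder contains $K$ and all the sets $S_{c,\pm}(\B)$.

\begin{Def}
Let $a,m\geq0$. A function $u$ has \emph{type} $(a,m)$ if it is non-negative, continuous, and subharmonic in $\B$, vanishes on $K$, and satisfies $u\leq az_++m$. Its \emph{children} are the functions $u_{c,\pm}:=N\,u\circ S_{c,\pm}$.
\end{Def}

For a family $f=(f_{c,\pm})$ and $t\geq1$, we write $\|f\|_t:=(N^{-2}\sum_{c,\pm}|f_{c,\pm}|^t)^{1/t}$.

\begin{Prop}\label{step}
If $u$ has type $(a,m)$, then its children have types $(a'_{c,\pm},m'_{c,\pm})$ such that
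\[
\|a'\|_p\leq(\kappa+10^{-6})\,a+3000\,m,\qquad \|m'\|_p\leq2.8\cdot10^{-10}\,a+10^{-6}\,m.
\]
\end{Prop}

We proceed as follows.
\begin{enumerate}
\item In Subsection \ref{SSrules}, we give two rules that turn a local bound on $u$ into types for its children.
\item In Subsection \ref{SSinner}, we treat the squares that stay away from $\partial Q$, by comparing $u$ to $aU$. This produces the main term $\kappa a$.
\item In Subsection \ref{SSborder}, we treat the squares near $\partial Q$.
\item In Subsection \ref{SSend}, we add up the errors, and we iterate the proposition.
\end{enumerate}

\subsection{Two rules}\label{SSrules}

Fix $u$ of type $(a,m)$. For $c\in\mathcal C$, set
\[
u_c(x,z):=Nu\big(c+\tfrac xN,\tfrac zN\big),\qquad\text{so that}\qquad u_{c,\pm}(x,z)=u_c(x,\pm(h+z)).
\]
For each $c$, we shall choose numbers $a'_{c,\pm}$ and $\nu_c$ such that the children have type $(a'_{c,\pm},m'_{c,\pm})$, where
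\begin{equation}\label{defm}
m'_{c,\pm}:=\frac r3(a'_{c,+}+a'_{c,-})+\nu_c.
\end{equation}

\noindent{\bf Rule 1.} If $u_c\leq\mu$ in $Z(0,1)$, we can take $a'_{c,\pm}=0$ and $\nu_c=\mu$.

\smallskip

\noindent{\bf Rule 2.} Let $L\geq1$. Assume that the disc of center $c$ and radius $(L+1)/N$ lies in $Q$ and meets only kept squares. Assume also that $u_c\leq A_+z_++A_-z_-+\mu$ for $|x|<L+1$ and $|z|<L$. Then we can take for $a'_{c,\pm}$ and $\nu_c$ the numbers $a_\pm$ and $\nu$ of \eqref{newdata}, or any larger numbers.

\smallskip

Rule 1 is immediate. For Rule 2, note that $u_c$ vanishes on $\Sigma^\sharp$ in the given region, and apply Lemma \ref{double} with $F=\Sigma$ at each $x$ such that $|x|<1$.

\subsection{The inner squares}\label{SSinner}

We call $c\in\mathcal C$ \emph{inner} if $\dist(c,\partial Q)>2r$.

\begin{Lemma}\label{inner}
For the inner squares, we can take $a'_{c,\pm}=a\,g_{c,\pm}+f_{c,\pm}$, where $f,g\geq0$, $\|g\|_p\leq\kappa$, $\|g\|_1\leq1$, and
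\[
\|f\|_1\leq4.1\cdot10^{-7}a+1121\,m,\qquad N^{-2}\sum_{c\text{ \rm inner}}\nu_c\leq3.6\cdot10^{-11}a+4\cdot10^{-8}m.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1: Comparison with $U$.} Let $m_*:=m+a\eps$, so that $u-aW\leq m_*$ in $\B\setminus\Sigma$. Take $x\in Q$ with $\delta:=\min\{\dist(x,\partial Q),\frac1{10}\}\geq r$. Then $Z(x,\delta)\subset\B$ and $\Sigma\cap Z(x,\delta)\subset K$. Since $\Sigma$ is symmetric in $z$, Lemma \ref{loc} applies with $\Psi=W+\wt W$ and $t=\eps$. It gives
\begin{equation}\label{comp0}
u\leq aW+m_*\Big(\frac{4(W+\wt W)}\delta+\frac{2\eps^2}{\delta^2}\Big)\quad\text{at }(x,z)\notin K,\ |z|<r.
\end{equation}

The square $Q$ is tiled by \emph{cells}, namely the squares of side $8r$ that have the same center as a hole. To a cell at distance $8rj$ from $\partial Q$, we attach the numbers
\[
w:=\max\Big\{10,\frac1{\max\{8rj,2r\}}\Big\},\qquad \tau:=5m_*w,\qquad a_*:=a+2\tau.
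\]
The cells with a given $j$ have total area at most $32r$. So the mean of $w$ over the cells is at most $10+16+4(1+\log\frac1{16r})\leq112$, and
\begin{equation}\label{meantau}
\text{the mean of $\tau$ over the cells is at most }560\,m_*.
\end{equation}

Let $c$ be an inner center in a given cell. If $|x-c|\leq r/100$, then $1/\delta\leq1.01w$. Moreover, $2\eps^2/\delta\leq\mu_0$. Hence \eqref{comp0} and Proposition \ref{opaque} give
\begin{equation}\label{comp}
u\leq(a+\tau)U+\tau\wt U+a_*\mu_0\qquad\text{in }Z(c,r/100).
\end{equation}

\medskip

{\bf Step 2: Counting.} Fix a cell. It consists of $64\Gamma^4$ squares of side $1/N$. We write $\langle\phi\rangle$ for the sum of $\phi$ over its inner kept squares, divided by $64\Gamma^4$. Let $D=D_c\leq5\Gamma^2$ be $N$ times the distance from $c$ to the holes.

After dilation by $N$, the kept squares with $D\leq t$ lie in an annulus of radii $\Gamma^2-12$ and $\Gamma^2+t+1$. Therefore
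\[
\langle\mathbf 1_{D\leq t}\rangle\leq\frac{t+13}{10\,\Gamma^2}\ \text{ for }t\leq10^8,\qquad
\langle\mathbf 1_{D\leq t}\rangle\leq\frac{0.35\,t}{\Gamma^2}\ \text{ for }10^8\leq t\leq5\Gamma^2.
\]
We integrate by parts against these bounds and get
\begin{equation}\label{count}
\begin{aligned}
\Gamma^2\langle\mathbf 1_{D<4}\rangle&\leq1.7,&\qquad
\Gamma^2\langle D^{-1/2}\mathbf 1_{4\leq D<10^8}\rangle&\leq2001,\\
\Gamma^2\langle D^{-1}\mathbf 1_{D\geq10^8}\rangle&\leq13,&
\Gamma^2\langle D^{-3/2}\mathbf 1_{4\leq D<10^8}\rangle&\leq1.
\end{aligned}
\end{equation}

\medskip

{\bf Step 3: Near the rim.} When $D<10^8$, we set $g_{c,\pm}=0$.

Suppose first that $D<4$. The points of $\R^2$ within $1/N$ of $c$ are within $12/N$ of $P$. By \eqref{comp} and \eqref{rim}, $u_c\leq2a_*\Gamma$ in $Z(0,1)$. Rule 1 gives
\begin{equation}\label{case1}
f_{c,\pm}=0,\qquad\nu_c=2a_*\Gamma.
\end{equation}

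Suppose now that $4\leq D<10^8$, and take $L=D/2$. The disc of Rule 2 lies in $P$. By \eqref{comp} and \eqref{rim}, the rule applies with $A_\pm=0$ and $\mu=0.4\,a_*\Gamma\sqrt D$. We can thus take
\begin{equation}\label{case2}
f_{c,\pm}=3.2\,a_*\Gamma D^{-1/2},\qquad\nu_c=0.01\,a_*\Gamma D^{-3/2}.
\end{equation}

\medskip

{\bf Step 4: Far from the rim.} Let $D\geq10^8$, and take $L=10^{-6}D\geq100$. The disc of Rule 2 lies in $P$, and its radius is less than $r/100$. We view $s$ as a function on $P$, by rescaling the variable, and we call $s_c$ its minimum on the square of center $c$. By Lemma \ref{plate} (iii), we have
\[
s\leq s_c^*:=(1+3.1\cdot10^{-6})s_c\ \text{ on the disc},\qquad\text{and}\qquad 1+2s_c^*\leq10^{-4}\Gamma.
\]
By \eqref{comp} and Lemma \ref{plate} (i), Rule 2 applies with
\[
A_+=a+\tau+a_*s_c^*,\qquad A_-=\tau+a_*s_c^*,\qquad\mu=10^{-4}a_*\Gamma.
\]
Since $A_++A_-=a_*(1+2s^*_c)$, we have $\mu'\leq1.1\cdot10^{-4}a_*\Gamma$. So we can take $g_{c,+}=1+s_c$, $g_{c,-}=s_c$, and
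\begin{equation}\label{case3}
f_{c,\pm}=\tau(1+2s_c)+a_*\Big(3.1\cdot10^{-6}s_c+\frac{440\,\Gamma}D\Big),\qquad\nu_c=0.006\,\frac{a_*\Gamma}D.
\end{equation}

\medskip

{\bf Step 5: Summation.} The squares of Step 4 lie in the interior of $P$, and $s_c$ is a minimum. So Proposition \ref{gain} gives $\|g\|_p\leq\kappa$. In the same way, Lemma \ref{plate} (ii) gives $\langle g_-\rangle\leq\frac\pi{128}$ and $\langle g_++g_-\rangle\leq1$, and hence $\|g\|_1\leq1$. By \eqref{count}--\eqref{case3},
\[
\langle f_++f_-\rangle\leq2\tau+2a_*\Big(3.1\cdot10^{-6}\frac\pi{128}+\frac{440\cdot13+3.2\cdot2001}\Gamma\Big)\leq2\tau+4\cdot10^{-7}a_*
\]
and
\[
\langle\nu\rangle\leq(3.4+0.01+0.078)\,a_*/\Gamma\leq3.5\cdot10^{-11}a_*.
\]
We conclude by averaging over the cells and using \eqref{meantau}.
\end{proof}

\subsection{The border squares}\label{SSborder}

We call $c\in\mathcal C$ a \emph{border} center if it is not inner.

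\begin{Lemma}\label{border}
Let $M:=m+3ra$. For the border squares, we can choose $a'_{c,\pm}$ and $\nu_c$ so that
\[
N^{-2}\sum_{c\text{ \rm border}}(a'_{c,+}+a'_{c,-})\leq282\,M,\qquad N^{-2}\sum_{c\text{ \rm border}}\nu_c\leq3\cdot10^{-8}M.
\]
\end{Lemma}

\begin{proof}
We have $u\leq M$ in $\B\cap\{|z|\leq3r\}$. In this proof, $D:=N\dist(c,\partial Q)$, which belongs to $\{\frac12,\frac32,\dots,2\Gamma^2-\frac12\}$. We use Rule 1 when $D<11$. When $D>11$, we use Rule 2 with $L=D/2$ and $A_\pm=0$. Its geometric hypothesis holds because the holes are at distance at least $3r$ from $\partial Q$.

\medskip

{\bf Step 1: The corners.} Suppose that $c$ is within $2r$ of two sides of $Q$. For each value of $D$, there are at most $16\Gamma^2=16rN$ such squares. We simply take $\mu=NM$. These squares contribute at most
\[
256\,rM\sum_{D>11}D^{-1}\leq2\cdot10^{-6}M
\]
to the first sum, and at most $16rM\big(11+\frac4{190}\sum_{D>11}D^{-2}\big)\leq177\,rM$ to the second one.

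\medskip

{\bf Step 2: A barrier along the sides.} Suppose that $c$ is within $2r$ of only one side. Let $\Delta\subset Q$ be the closed disc of radius $r$ whose center lies on the normal to this side through $c$, at distance $r+11/N$ from the side. The $10/N$-neighborhood of $\Delta$ in $\R^2$ lies in $P\cap Q$. Set $\mu_\Delta:=\sup_\Delta u$.

Use the spheroidal coordinates attached to $\Delta$, with $r$ as the unit of length. On the sphere of radius $3r$ with the same center as $\Delta$, we have $\xi^2\geq8$ by \eqref{xieta}. So, inside this sphere, the maximum principle gives
\[
u\leq\mu_\Delta+M\frac{\arctan\xi}{\arctan\sqrt8}\leq\mu_\Delta+\frac{M\xi}{1.23}.
\]
If $\dist(x,\Delta)\leq R/N$ and $|z|\leq R/N$, with $R\leq\frac32\Gamma^2$, then $(x,z)$ is inside the sphere, and $\xi^2\leq6R/\Gamma^2$ by \eqref{xieta}. Hence $u(x,z)\leq\mu_\Delta+2M\sqrt R/\Gamma$.

We use this with $R=10$, and we apply \eqref{absorb} at each point of $\Delta$, after dilation by $N$. We find $18000\,\mu_\Delta\leq\mu_\Delta+2\sqrt{10}M/\Gamma$, so $\mu_\Delta\leq10^{-3}M/\Gamma$. For $(x,z)$ and $R$ as above, we obtain
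\begin{equation}\label{side}
u(x,z)\leq\big(2\sqrt R+10^{-3}\big)M/\Gamma.
\end{equation}

\medskip

{\bf Step 3: The sides.} For each value of $D$, there are at most $4N$ squares as in Step 2. If $D<11$, we use \eqref{side} with $R=12$ and take $\mu=7NM/\Gamma$. If $D>11$, then $c\in\Delta$ and $L+1\leq0.6D$. We use \eqref{side} with $R=0.6D$ and take $\mu=1.55\,NM\sqrt D/\Gamma$, which gives $a'_{c,\pm}=12.4\,NM/(\Gamma\sqrt D)$.

These squares contribute at most
\[
\frac{8\cdot12.4\,M}\Gamma\sum_{11<D<2\Gamma^2}D^{-1/2}\leq99.2\cdot2\sqrt2\,M\leq281\,M
\]
to the first sum, and at most $\frac{4M}\Gamma\big(77+0.04\sum_{D>11}D^{-3/2}\big)\leq310\,M/\Gamma$ to the second one. Adding the contributions of Step 1 completes the proof.
\end{proof}

\subsection{Conclusion}\label{SSend}

\begin{proof}[Proof of Proposition \ref{step}]
On the border squares, set $g=0$ and $f=a'$. Lemmas \ref{inner} and \ref{border} give $a'=ag+f$, with
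\[
\|f\|_1\leq5\cdot10^{-7}a+1500\,m.
\]
By \eqref{defm} and the same lemmas,
\[
\|m'\|_1\leq\frac{2r}3\big(a+\|f\|_1\big)+2N^{-2}\sum_c\nu_c\leq1.4\cdot10^{-10}a+3\cdot10^{-7}m.
\]
The inclusion $\ell^1\subset\ell^p$ gives $\|\cdot\|_p\leq N^{2q/p}\|\cdot\|_1$, and $N^{2q/p}=10^{64/251}<2$. Since $\|a'\|_p\leq\kappa a+\|f\|_p$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\omega(K)>0$ because $K$ is not polar. By the Harnack inequality, we may place the pole at $(0,0,1)$. Let $u$ be the Green function of $\Omega$ with this pole, extended by zero on $K$. Since the points of $K$ are regular, $u$ has type $(0,m)$ for some $m<\infty$. Moreover, $\Delta u=\omega$ in $\B$.

\medskip

{\bf Step 1: A moment estimate.} For a word $\iota$ of length $k$ in the letters $(c,\pm)$, let $S_\iota$ be the corresponding composition of the maps \eqref{defS}, and let $K_\iota:=S_\iota(K)$. By iterating Proposition \ref{step}, we give a type $(a_\iota,m_\iota)$ to each function $u_\iota:=N^ku\circ S_\iota$. Set
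\[
\mathcal A_k:=\Big(N^{-2k}\sum_{|\iota|=k}a_\iota^p\Big)^{1/p},\qquad\mathcal M_k:=\Big(N^{-2k}\sum_{|\iota|=k}m_\iota^p\Big)^{1/p}.
\]
Proposition \ref{step} and Minkowski's inequality yield
\begin{align*}
\mathcal A_{k+1}+3100\,\mathcal M_{k+1}&\leq(\kappa+1.9\cdot10^{-6})\mathcal A_k+3001\,\mathcal M_k\\
&\leq(1-3\cdot10^{-5})(\mathcal A_k+3100\,\mathcal M_k).
\end{align*}

Fix a non-negative $\chi\in C_0^\infty(\B)$ with $\chi=1$ on $K$. By scaling,
\[
N^{2k}\omega(K_\iota)=(\Delta u_\iota)(K)\leq\int u_\iota\,\Delta\chi\leq C(a_\iota+m_\iota).
\]
Therefore, with constants independent of $k$,
\begin{equation}\label{moment}
\sum_{|\iota|=k}\omega(K_\iota)^p\leq CN^{-2kq}(1-3\cdot10^{-5})^{pk}\leq CN^{-kq\alpha},
\end{equation}
where
\[
\alpha:=2+\frac{251\cdot3\cdot10^{-5}}{32\log10}>2.000102.
\]

\medskip

{\bf Step 2: The dimension.} Let $E\subset K$ be a Borel set with $\dim_HE<\beta<\alpha$. Call a word $\iota$ of length $k$ heavy if $\omega(K_\iota)>N^{-k\beta}$. By \eqref{moment}, the heavy pieces of generation $k$ have total measure at most $CN^{-kq(\alpha-\beta)}$. Let $G_j$ be the set of points of $K$ that lie in no heavy piece of generation $k\geq j$. By the Borel--Cantelli lemma, $\bigcup_jG_j$ has full measure in $K$.

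Two distinct pieces of generation $k$ either lie above distinct grid squares of side $N^{-k}$, or are centered at heights that differ by at least $2hN^{-k}$. So a ball of radius $N^{-k}$ meets a bounded number of them, and
\[
\omega\big(G_j\cap B(X,N^{-k})\big)\leq CN^{-k\beta}\qquad\text{for }X\in\R^3,\ k\geq j.
\]
It follows that $\omega(G_j\cap E)\leq C\mathcal H^\beta(E)=0$ for every $j$, and so $\omega(E)=0$.
\end{proof}

\appendix

\section{Numerical estimates for the perforated plate}\label{App}

We first prove \eqref{bdT}. We use the classical value
\begin{equation}\label{epstein}
\sum_{k\in\Z^2\setminus\{0\}}|k|^{-3}=4\,\zeta(\tfrac32)\sum_{j\geq0}\frac{(-1)^j}{(2j+1)^{3/2}}=9.0336\ldots
\end{equation}

\begin{Lemma}\label{lattice}
We have $T(x)\leq\frac1{400}$ for $|x|\leq2.7$, and $s_1+T\geq0.003$ on $O$.
\end{Lemma}

\begin{proof}
{\bf Step 1: The upper bound.} Let $|x|\leq2.7$ and $k\in8\Z^2\setminus\{0\}$. Since $|x-k|\geq5.3$, \eqref{bdsigma} gives $s_1(x-k)\leq\frac{1.056}{3\pi}|x-k|^{-3}$.

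Group the points $k$ into orbits $\{\pm k,\pm k^\perp\}$. For fixed $|x|$ and $|k|$, the sum $|x-k|^{-3}+|x+k|^{-3}$ is a convex function of $(x\cdot k)^2$, because its power series has positive coefficients. Moreover, $(x\cdot k)^2+(x\cdot k^\perp)^2=|x|^2|k|^2$. So the sum over an orbit is largest when $x$ is parallel to $k$, and it is at most $|k|^{-3}\psi(|x|/|k|)$, where
\[
\psi(y):=(1-y)^{-3}+(1+y)^{-3}+2(1+y^2)^{-3/2}.
\]
The function $\psi$ is increasing, with $\psi(0.3375)\leq5.56$ and $\psi(0.24)\leq4.65$. We use the first value for the orbit $|k|=8$, and the second one for the other orbits. By \eqref{epstein},
\[
T(x)\leq\frac{1.056}{3\pi\cdot8^3}\Big(5.56+4.65\cdot\frac{5.04}4\Big)\leq\frac1{400}.
\]

\medskip

{\bf Step 2: The lower bound.} Identify $\R^2$ with $\mathbb C$, and move the origin to the center of a lattice square that contains $x$. By \eqref{bdsigma}, there is $y\in[-\frac12,\frac12]^2$ such that
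\[
s_1(x)+T(x)\geq\frac1{3\pi\cdot8^3}\sum_{k\in(\Z+\frac12)^2}|y-k|^{-3}.
\]
By the arithmetic-geometric mean inequality, the orbit of $k$ contributes at least $4|y^4-k^4|^{-3/4}$ to the sum.

For the first orbit, $k^4=-\frac14$. On the side $y=\frac12+it$, we have $|y^4+\frac14|\leq(\frac14-t^2)(\frac54+t^2)\leq\frac5{16}$. By symmetry and the maximum modulus principle, this bound holds in the whole square. So the first orbit contributes at least $4(16/5)^{3/4}\geq9.5$.

For the other orbits, $|y^4-k^4|\leq1.04|k|^4$. The union of $\Z^2$ and $(\Z+\frac12)^2$ is a square lattice of mesh $1/\sqrt2$, so the sum of $|k|^{-3}$ over $(\Z+\frac12)^2$ is $2\sqrt2-1$ times \eqref{epstein}. The other orbits thus contribute at least
\[
1.04^{-3/4}\big(9.03\,(2\sqrt2-1)-8\sqrt2\big)\geq5.
\]
Finally, $14.5/(3\pi\cdot8^3)>0.003$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
Define the convex functions
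\[
\varphi(t):=\frac{t^p-t}q,\qquad\Phi(t):=\varphi(1+t)+\varphi(t),\qquad H(t):=\Phi(t)+3.15\,t.
\]
Since $\int_Os\leq\frac\pi2$, we have
\begin{align*}
\int_O\big[(1+s)^p+s^p\big]&=64-\pi+(2-3.15\,q)\int_Os+q\int_OH(s)\\
&\leq64+q\Big(\int_OH(s)-3.15\,\frac\pi2\Big).
\end{align*}
As $0.515\,q/(64p)>3.2\cdot10^{-5}$, it is enough to show that
\begin{equation}\label{goal}
\int_OH(s)-3.15\,\frac\pi2\leq-0.515.
\end{equation}

\medskip

{\bf Step 1: Reduction to a radial integral.} A direct evaluation gives
\[
H(0.003)=-0.00477\ldots\qquad\text{and}\qquad H(\bar s(\tfrac52))=-0.00472\ldots
\]
By convexity, $H(t)\leq H(t')$ whenever $0.003\leq t\leq t'$ and $t'\geq\bar s(\frac52)$. The set $O\cap\{\xi>\frac52\}$ has area $64-7.25\pi>41.2$, and the area element for radial functions is $2\pi\xi\,d\xi$. So Lemma \ref{plate} (ii) gives
\begin{equation}\label{radial}
\int_OH(s)\leq-0.0047\cdot41.2+3.15\,J(\tfrac52)+\int_0^{5/2}\Phi(\bar s(\xi))\,2\pi\xi\,d\xi,
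\end{equation}
where, by \eqref{defsigma},
\[
J(\xi):=\int_0^\xi\bar s(t)\,2\pi t\,dt=\pi\xi^2\bar s(\xi)+\lambda\arctan\xi.
\]

\medskip

{\bf Step 2: The range $\xi\leq0.1$.} In this range, $\bar s\geq2.7$, and
\[
\bar s+\frac12=\lambda\Big(\sigma+\frac12\Big)=\frac\lambda\pi\Big(\frac1\xi+\arctan\xi\Big)\leq\frac{0.3232}\xi.
\]
Since $\varphi''\leq0.4$ on $[2.7,\infty)$, we have $\Phi(\bar s)\leq2\varphi(\bar s+\frac12)+0.1$. As $\varphi$ is increasing on $[1,\infty)$, we obtain
\begin{equation}\label{core}
\int_0^{0.1}\Phi(\bar s)\,2\pi\xi\,d\xi\leq\frac{4\pi\cdot0.03232}q\Big(\frac{3.232^{\,q}}{1-q}-1\Big)+\frac\pi{1000}\leq0.891.
\end{equation}

\medskip

{\bf Step 3: The range $0.1\leq\xi\leq2.5$.} We cut it at the points $\xi_j$ of the table below, and we write $\bar s_j:=\bar s(\xi_j)$ and $\Phi_j:=\Phi(\bar s_j)$. On $[\bar s_{j+1},\bar s_j]$, the convex function $\Phi$ lies below its chord. So, with $v_j:=\pi(\xi_{j+1}^2-\xi_j^2)$, the integral over $[\xi_j,\xi_{j+1}]$ is at most
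\[
I_j:=v_j\Phi_{j+1}+\frac{\Phi_j-\Phi_{j+1}}{\bar s_j-\bar s_{j+1}}\big(J(\xi_{j+1})-J(\xi_j)-v_j\bar s_{j+1}\big).
\]
Each $I_j$ is an explicit combination of elementary functions. In the table, the three middle columns are rounded values and the last one is an upper bound.
\[
\begin{array}{l|r|r|r|r}
\xi_j&\bar s_j&\Phi_j&J(\xi_j)&I_j\leq\\ \hline
0.1&2.73098&7.6747&0.18597&0.204\\
0.15&1.68036&3.5210&0.26842&0.141\\
0.2&1.16270&1.8461&0.34450&0.169\\
0.3&0.65960&0.5673&0.47942&0.071\\
0.4&0.42150&0.1368&0.59429&0.013\\
0.5&0.28814&-0.03132&0.69229&-0.042\\
0.65&0.17656&-0.11375&0.81362&-0.082\\
0.8&0.11574&-0.12629&0.91085&-0.134\\
1&0.07117&-0.11343&1.01292&-0.176\\
1.25&0.04258&-0.09008&1.10959&-0.170\\
1.5&0.02768&-0.07052&1.18338&-0.304\\
2&0.01414&-0.04547&1.29043&-0.266\\
2.5&0.00875&-0.03228&1.36805&
\end{array}
\]
The last column adds up to $-0.576$. With \eqref{radial} and \eqref{core}, the left-hand side of \eqref{goal} is at most
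\[
-0.193+3.15\,(1.3681-1.5707)+0.891-0.576<-0.515.\qedhere
\]
\end{proof}

\begin{thebibliography}{GLFS}

\bibitem[ABG]{ABG} M. Albert, M. Badger, and A. Genschaw, \emph{One-ring Bourgain alternative and a 5-decimal bound on the dimension of harmonic measure}, arXiv:2610.28037.

\bibitem[AG]{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem[BG]{BG} M. Badger and A. Genschaw, \emph{Lower bounds on Bourgain's constant for harmonic measure}, Canad. J. Math. (2024), arXiv:2205.15101.

\bibitem[BJ]{BJ} M. Badger and R. Jain, \emph{Universal dimension drop for harmonic measure}, arXiv:2612.15393.

\bibitem[Bi]{Bi} C. J. Bishop, \emph{Some questions concerning harmonic measure}, in Partial Differential Equations with Minimal Smoothness and Applications, IMA Vol. Math. Appl. 42, Springer, 1992, 89--97.

\bibitem[Bo]{Bo} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. 87 (1987), 477--483.

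\bibitem[CS]{CS} M. J. Colbrook and S. Sadeghi, preprint, 2026. The results are quoted here from \cite[Section 1]{BJ}.

\bibitem[GLFS]{GLFS} D. S. Grebenkov, A. A. Lebedev, M. Filoche, and B. Sapoval, \emph{Multifractal properties of the harmonic measure on Koch boundaries in two and three dimensions}, Phys. Rev. E 71 (2005), 056121.

\bibitem[Ja]{Ja} J. D. Jackson, \emph{Classical Electrodynamics}, 3rd ed., Wiley, 1999.

\bibitem[JW]{JW} P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. 161 (1988), 131--144.

\bibitem[LVV]{LVV} J. L. Lewis, G. C. Verchota, and A. L. Vogel, \emph{Wolff snowflakes}, Pacific J. Math. 218 (2005), 139--166.

\bibitem[Ma]{Ma} N. G. Makarov, \emph{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. 51 (1985), 369--384.

\bibitem[Wo]{Wo} T. H. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 321--384.

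\end{thebibliography}

\end{document}
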